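\documentclass[11pt]{amsart}

\usepackage[a4paper,text={14.5cm,24cm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tG}{\widetilde{G}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Jonq}{Jonq}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

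\title{Euclidean pencils and volume preserving Cremona maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the presentation, due to Abboud, Blanc and Lamy, of the
group of plane Cremona maps with constant Jacobian. It is obtained, in every
characteristic, from an action of this group on a simply connected complex of pencils.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A rational $2$-form without zeros on a smooth projective surface $S$ is determined up
to a scalar by its divisor of poles $D$. One calls $(S,D)$ a \emph{Calabi--Yau pair}.
The birational self-maps of $S$ that multiply the form by a constant make up the group
$\Bir(S,D)$ of \emph{volume preserving} maps.

On the plane, every such pair is birationally equivalent to one where $D$ is a smooth
cubic, a triangle or a triple line \cite{DL,ABL}. Generators were found by Pan
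\cite{Pan} in the first case and by Blanc \cite{Bl13} in the second.

This note is about the third case. Let $\kk$ be an algebraically closed field of any
characteristic, let $x,y$ be affine coordinates on $\P^2$, and let $L$ be the line at
infinity. The form $\omega=dx\wedge dy$ has divisor $-3L$, so that
\[
G:=\Bir(\P^2,3L)=\{g\in\Bir(\P^2)\mid g^*\omega\in\kk^*\omega\}.
\]
Write $A\subset G$ for the group of affine maps, and $B\subset G$ for the stabiliser of
the pencil of lines $y=$ constant. We shall use the three involutions
\[
\tau=(y,x),\qquad \chi=\bigl(-xy^2+y,\tfrac1y\bigr),\qquad
\nu=\tau\circ\bigl(-x+\tfrac1y,y\bigr)\circ\tau=\bigl(x,-y+\tfrac1x\bigr),
\]
which lie in $A$, $B$ and $\tau B\tau$ respectively. Our purpose is to give a simpler
proof of the main result of \cite{ABL}:

\begin{theoremA}[Abboud--Blanc--Lamy]\label{t:main}
Let $N$ be the normal closure in $A*_{A\cap B}B$ of the element
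\[
(\chi\nu)^2=\Bigl(\bigl(-xy^2+y,\tfrac1y\bigr)\circ(y,x)\circ
\bigl(-x+\tfrac1y,y\bigr)\circ(y,x)\Bigr)^2 .
\]
Then the inclusions of $A$ and $B$ induce an isomorphism
$(A*_{A\cap B}B)/N\simeq\Bir(\P^2,3L)$.
\end{theoremA}

The volume preserving Sarkisov program of Corti and Kaloghiros \cite{CK} requires log
canonical pairs, and so does not apply here. The proof in \cite{ABL}, which is the only
one we know of, works with Jonqui\`eres maps of $\P^2$. It obtains generation by an
induction over five types of anticanonical cubics. For the relations, it classifies the
base points of volume preserving Jonqui\`eres maps, derives relations of lengths $6$,
$8$ and $12$, and then examines case by case the ways in which two such maps can lower
the degree of a linear system.

None of these steps is needed if one replaces $\P^2$ by the models $\P^1\times\P^1$ on
which $-\Div(\omega)$ is \emph{twice} an effective divisor. These models are the edges
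of a two-dimensional simplicial complex $\X$, whose vertices are their rulings
(Definition~\ref{d:complex}). We prove:

\begin{theoremA}\label{t:complex}
The complex $\X$ is connected and simply connected.
\end{theoremA}

Both assertions come from one remark on parity: $\omega$ has order $0$ or $-2$ along
every curve that is not contained in a fibre of such a ruling. We use only intersection
theory on rational surfaces and covering spaces; no result of \cite{ABL}, and no theorem
on generators or relations of $\Bir(\P^2)$, is assumed.

Here is the plan, together with the origin of the ideas involved.

Section~\ref{s:generalities} defines $\X$ and describes its edges and triangles up to the
action of $G$. The use of a simply connected complex of models to present a Cremona
group goes back to Wright \cite{Wr}. The fact that base points lie on poles is taken from
\cite{Bl13}, and the effect of a link on the form is also computed in \cite[\S2.4]{ABL}.

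Section~\ref{s:generation} shows that $\X$ is connected, so that $A$ and $B$ generate $G$.
After the classical untwisting by elementary links, we remove the poles of odd order, and
bound the cost of doing so by an averaging argument. This argument is modelled on the one
in Katz's algorithm for rigid local systems \cite{Ka} and in its irregular version, due to
Arinkin and Deligne \cite[\S4]{Ar}. In that analogy, our two kinds of edges stand for the
Fourier transform and the middle convolution; see Rains \cite{Ra} for the relation between
differential equations and anticanonical surfaces.

Section~\ref{s:peaks} shows that $\X$ is simply connected, by removing the highest peak of
a loop. This is the method used by Iskovskikh \cite{Is} on $\P^1\times\P^1$ for the whole
Cremona group, and carried over to $\P^2$ in \cite{Bl12} and \cite{ABL}. What we add is
that parity keeps the process inside $\X$, with no cases to distinguish.

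Section~\ref{s:relations} deduces Theorem~\ref{t:main} by a standard covering argument
(compare \cite{Br}), and Section~\ref{s:alternative} recovers the second form of the
presentation given in \cite{ABL}.

\section{Generalities}\label{s:generalities}

\subsection{Models and pencils}

A \emph{model} is a smooth projective surface $S$ whose function field is identified with
$\kk(x,y)$. It carries the anticanonical divisor $D_S=-\Div(\omega)$, which need not be
effective. Let $\eta\colon Y\to S$ be the blowup of points $p_1,\dots,p_r$, proper or
infinitely near, and let $E_i$ be the total transform on $Y$ of the exceptional curve of
$p_i$. The ramification formula is the equality of divisors
\begin{equation}\label{e:ram}
D_Y=\eta^*D_S-E_1-\dots-E_r .
\end{equation}

Whenever $\kk(u,v)=\kk(x,y)$, we write $[u]$ for the pencil of curves $u=$ constant. It
amounts to the subfield $\kk(u)$, and all our \emph{pencils} are of this form. On a model
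$S$, a pencil $P=[u]$ gives a linear system $P_S$ with integral general member and no
fixed component. In particular its class, also written $P_S$, is nef. An irreducible curve
on $S$ is \emph{horizontal} for $P$ if $u$ restricts to a nonconstant function on it.

We say that $S$ \emph{resolves} $P$ if $P_S$ has no base point. The general member is then
a smooth rational curve, $P_S^2=0$ and $D_S\cdot P_S=2$, and a curve $C$ is horizontal if
and only if $P_S\cdot C>0$. On an arbitrary model, the multiplicities $m_p$ of $P_S$ at
its base points, proper or infinitely near, therefore satisfy Noether's relations
\begin{equation}\label{e:noether}
\sum_p m_p^2=P_S^2,\qquad \sum_p m_p=D_S\cdot P_S-2 .
\end{equation}
Recall also that $m_q\le m_p$ when $q$ is infinitely near to $p$.

For two pencils we put $P\cdot Q=P_S\cdot Q_S$, where $S$ is any model that resolves at
least one of them. By the projection formula this does not depend on $S$. It is a
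nonnegative integer, and it vanishes exactly when $P=Q$. The group $G$ acts on pencils by
$g[u]=[u\circ g^{-1}]$. Throughout, we set
\[
\Lambda=[y],\qquad h(P)=P\cdot\Lambda,
\]
and call $h(P)$ the \emph{height} of $P$. The stabiliser of $\Lambda$ is $B$.

\subsection{Links}

Let $S$ be a model on which a pencil $P$ is a $\P^1$-bundle, so that $S$ is a Hirzebruch
surface, and let $n=h(P)$. Since $D_S\cdot P_S=2$, there is a unique rational number
$\beta(S)$ such that, numerically,
\[
\Lambda_S\equiv\tfrac n2\,D_S+\beta(S)\,P_S .
\]
The \emph{link} centred at $p\in S$ blows up $p$ and contracts the strict transform of the
fibre through $p$. It produces a model $S'$ on which $P$ is again a $\P^1$-bundle.

\begin{lemma}\label{l:link}
The new fibre has coefficient $\mult_p(D_S)-1$ in $D_{S'}$. If $m_p$ is the multiplicity
of $\Lambda_S$ at $p$, then $\beta(S')=\beta(S)+\frac n2-m_p$.
\end{lemma}

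\begin{proof}
Let $Y$ be the blowup of $p$. The new fibre is the image of the exceptional curve $E$, so
the first claim follows from \eqref{e:ram}. The same formula gives
$\Lambda_Y\equiv\frac n2D_Y+\beta(S)P_Y+(\frac n2-m_p)E$, which we push forward to $S'$.
\end{proof}

\subsection{Euclidean pencils}

\begin{definition}
A \emph{quadric} is a model $S\simeq\P^1\times\P^1$ such that $D_S=2\Delta$ for an
effective divisor $\Delta$. A pencil is \emph{Euclidean} if it is a ruling of some
quadric, and two pencils are \emph{adjacent} if they are the two rulings of a quadric.
\end{definition}

The curve $\Delta$ has bidegree $(1,1)$, hence is reduced. In coordinates $u,v$ on the two
factors, the condition on $D_S$ reads
\begin{equation}\label{e:quadric}
\omega=\frac{du\wedge dv}{q(u,v)^2},\qquad 0\ne q\in\kk+\kk u+\kk v+\kk uv,
\end{equation}
and $q$ is an equation of $\Delta$. (A constant factor can always be absorbed in $q^2$.)

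\begin{lemma}\label{l:parity}
Let $P$ be a Euclidean pencil and let $S$ be any model.
\begin{enumerate}
\item Every curve that is horizontal for $P$ has coefficient $0$ or $2$ in $D_S$.
\item If $D_S$ is effective, then it passes through every proper base point of $P_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The birational map from $S$ to a quadric with ruling $P$ does not contract a
horizontal curve. The coefficient of such a curve is thus that of its image in $2\Delta$.

(2) Let $Y\to S$ be the blowup of all base points. The last exceptional curve over a proper
base point $p$ is horizontal. If $p$ were not on $D_S$, this curve would have negative
coefficient in $D_Y$ by \eqref{e:ram}, contradicting (1).
\end{proof}

\begin{example}\label{x:quadrics}
The coordinates $(y,x)$ define a quadric $S_\tau$, with rulings $\Lambda$ and
$\tau\Lambda$, on which $\Delta$ is the union of the two fibres at infinity.

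The coordinates $(u,v)=(y,y-\frac1x)$ satisfy $\omega=-du\wedge dv/(u-v)^2$. They define a
quadric $S_\nu$, with rulings $\Lambda$ and $\nu\Lambda$, on which $\Delta$ is the
diagonal. For $a\in\kk^*$ and $b\in\kk$, put $t_{a,b}=(x/a,ay+b)$. Substitution gives
\begin{equation}\label{e:uv}
\begin{gathered}
\chi\colon(u,v)\mapsto(1/u,1/v),\qquad \nu\colon(u,v)\mapsto(-v,-u),\\
t_{a,b}\colon(u,v)\mapsto(au+b,av+b).
\end{gathered}
\end{equation}
In particular $\chi$ and $\nu$ are commuting involutions, so $(\chi\nu)^2=1$ in $G$.
\end{example}

\subsection{The complex}

Suppose that the polynomial $q$ in \eqref{e:quadric} has no term in $uv$. This property
survives every affine change of the coordinates $(u,v)$. Hence the pencils $[au+bv]$, for
$(a:b)\in\P^1$, are Euclidean and pairwise adjacent. We call such a set of pencils a
\emph{linear family}.

\begin{definition}\label{d:complex}
The vertices of the simplicial complex $\X$ are the Euclidean pencils, its edges are the
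pairs of adjacent pencils, and its triangles are the triples contained in a linear family.
\end{definition}

Since $G$ preserves $\omega$ up to scalars, it acts on $\X$.

\begin{lemma}\label{l:orbits}
\leavevmode
\begin{enumerate}
\item Every ordered pair of adjacent pencils is of the form $(g\Lambda,gs\Lambda)$, with
$g\in G$ and $s\in\{\tau,\nu\}$. The pair determines $s$.
\item Every linear family is sent by an element of $G$ onto one of
\[
\Sigma_1=\{[ax+by]\mid(a:b)\in\P^1\},\qquad \Sigma_2=\{[a/x+by]\mid(a:b)\in\P^1\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the quadric $S$ given by the pair, $\Delta$ is either the union of one fibre of each
ruling, or the graph of an automorphism of $\P^1$. So for exactly one $s\in\{\tau,\nu\}$
there is an isomorphism of surfaces $S_s\to S$ matching the ordered rulings and the curves
$\Delta$. View it as a Cremona map $g$. Then $g^*\omega$ and $\omega$ have the same divisor
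on $S_s$, so $g\in G$. Conversely, any $g$ as in the statement gives such an isomorphism.

(2) Affine changes of $(u,v)$ do not alter the family, so we may assume that $q\in\kk^*$ or
$q\in\kk^*u$. In the first case the map $(u,v)$ lies in $G$ and sends the family to
$\Sigma_1$. In the second case the map $(1/u,v)$ lies in $G$ and sends it to $\Sigma_2$.
\end{proof}

\section{Generation}\label{s:generation}

\begin{proposition}\label{p:descent}
Every Euclidean pencil $P\ne\Lambda$ is adjacent to a pencil $Q$ with $h(Q)<h(P)$.
Consequently $\X$ is connected.
\end{proposition}

\begin{proof}
Put $n=h(P)>0$. Consider the models $S$ on which $P$ is a $\P^1$-bundle and $D_S$ is
effective. There is at least one, since $P$ is Euclidean. By Lemmas~\ref{l:link}
and~\ref{l:parity}(2), this class of models is stable under links centred at base points of
$\Lambda_S$. As $D_S^2=8$, the relations \eqref{e:noether} for $\Lambda_S$ become
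\begin{equation}\label{e:noether2}
\sum_p m_p^2=2n^2+2n\beta(S),\qquad \sum_p m_p=4n+2\beta(S)-2 .
\end{equation}
Thus $2\beta(S)$ is an integer bounded from below, and we choose $S$ with $\beta=\beta(S)$
minimal. By Lemma~\ref{l:link} we then have $m_p\le n/2$ for every proper base point, and
hence for every base point.

Let $F_1,\dots,F_r$, with $r\ge0$, be the fibres of $P$ that have odd coefficient in $D_S$.
By Lemma~\ref{l:parity}(1), $F_i$ is not horizontal for $\Lambda$. Since
$\Lambda_S\cdot F_i=n$, this means that
\[
\sum_{p\in F_i}m_p=n,
\]
where the sum runs over the base points lying on $F_i$ or on its strict transforms. Among
these choose a point $p_i$ of largest multiplicity, which we can take to be proper. All the
numbers $m_p(\frac n2-m_p)$ are nonnegative and the $F_i$ are disjoint, so
\eqref{e:noether2} gives
\[
n\sum_{i=1}^r\Bigl(\frac n2-m_{p_i}\Bigr)
\le\sum_{i=1}^r\sum_{p\in F_i}m_p\Bigl(\frac n2-m_p\Bigr)
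\le\sum_p m_p\Bigl(\frac n2-m_p\Bigr)=-n(\beta+1).
\]
Let $S'$ be obtained from $S$ by the links centred at $p_1,\dots,p_r$. By
Lemma~\ref{l:link},
\[
\beta(S')=\beta+\sum_{i=1}^r\Bigl(\frac n2-m_{p_i}\Bigr)\le-1 .
\]

Apart from $F_i$, the components of $D_S$ through $p_i$ are horizontal for $P$, and so have
coefficient $2$. Hence $\mult_{p_i}(D_S)$ is odd, and the fibre that replaces $F_i$ has
even coefficient. All coefficients of the effective divisor $D_{S'}$ are now even.

Write $S'\simeq\F_e$ with $e\ge0$, and let $C$ be a section with $C^2=-e$. Then
$D_{S'}\cdot C=2-e$ is even, and
\[
0\le\Lambda_{S'}\cdot C=\tfrac n2(2-e)+\beta(S')\le\tfrac n2(2-e)-1 .
\]
This forces $e=0$. So $S'$ is a quadric, and its second ruling $Q=|C|$ has height at most
$n-1$. By induction on the height, every vertex of $\X$ is joined to $\Lambda$.
\end{proof}

\begin{corollary}\label{c:generation}
The group $G$ is generated by $A$ and $B$.
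\end{corollary}

\begin{proof}
The subgroup $H=\langle A,B\rangle$ contains $\tau$ and $\nu$. By Lemma~\ref{l:orbits}(1),
the neighbours of $g\Lambda$ are the pencils $gbs\Lambda$ with $b\in B$ and
$s\in\{\tau,\nu\}$. As $\X$ is connected, $H$ is transitive on its vertices. Since $H$ also
contains the stabiliser $B$ of $\Lambda$, we get $H=G$.
\end{proof}

\section{Decreasing the height of a loop}\label{s:peaks}

\subsection{Peaks}

\begin{definition}
A \emph{peak} is a triple $(Q,P,Q')$ of vertices of $\X$ such that $Q$ and $Q'$ are
adjacent to $P$, with $h(Q)\le h(P)$ and $h(Q')<h(P)$.
\end{definition}

\begin{proposition}\label{p:peak}
Let $(Q,P,Q')$ be a peak and let $d=Q\cdot Q'$. There are vertices
$Q=Q_0,Q_1,\dots,Q_d=Q'$ such that, for $1\le i\le d$, the set $\{P,Q_{i-1},Q_i\}$ is a
triangle of $\X$ and $h(Q_i)<h(P)$.
\end{proposition}

\begin{proof}
If $d=0$ then $Q=Q'$. Assume $d\ge1$. By induction, it is enough to find a triangle
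$\{P,Q,R\}$ with $h(R)<h(P)$ and $R\cdot Q'=d-1$.

Let $S$ be the quadric with rulings $P$ and $Q$, and write $D_S=2\Delta$. Since
$P\cdot Q'=1$, we have $Q'_S\equiv Q_S+dP_S$, and the general member of $Q'_S$ is a section
of $P$. In particular it is smooth. So the base points of $Q'_S$ are simple, and there are
$(Q'_S)^2=2d$ of them. As they lie on a smooth curve, those over a given point of $S$ form a
chain, in which each point after the first lies on the exceptional curve of its predecessor
and on no other exceptional curve. Number them $p_1,\dots,p_{2d}$, one chain after another,
and let $\eta\colon Y\to S$ be their blowup. With the notation of \eqref{e:ram},
\begin{equation}\label{e:sum}
Q'_Y\equiv Q_Y+\sum_{j=1}^d\rho_j,\qquad\text{where }\rho_j=P_Y-E_{2j-1}-E_{2j}.
\end{equation}

We claim that \emph{every chain has even length and starts on $\Delta$}. Indeed, let $C$ be
the last exceptional curve of a chain of length $r$, and let $c$ be its coefficient in
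$\eta^*\Delta$. It has coefficient $1$ in each of the $r$ divisors $E_i$ of the chain, so by
\eqref{e:ram} its coefficient in $D_Y$ is $2c-r$. But $C$ is horizontal for $Q'$, so
$2c-r\in\{0,2\}$ by Lemma~\ref{l:parity}(1). Thus $r$ is even and $c>0$, as claimed.

It follows that each pair $(p_{2j-1},p_{2j})$ lies in a single chain. The multiplicities
$\Lambda_Y\cdot E_i$ do not increase along a chain, so the minimum of
$\Lambda_Y\cdot\rho_j$ is attained by the first pair of some chain. Reordering the chains,
we may assume that it is attained for $j=1$. Then \eqref{e:sum} gives
\begin{equation}\label{e:lower}
\Lambda_Y\cdot(Q_Y+\rho_1)\le h(Q)+\frac{h(Q')-h(Q)}d
=\frac{(d-1)h(Q)+h(Q')}d<h(P).
\end{equation}

The point $p_2$ is a tangent direction at $p_1\in\Delta$. It is not the direction of the
fibre of $P$, because sections are transverse to fibres. It is not the direction of the
fibre of $Q$ either: otherwise the class $Q_Y-E_1-E_2$ would be effective, whereas
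\eqref{e:lower} says that it has negative intersection with the nef class $\Lambda_Y$. We
can therefore choose coordinates with $P=[u]$ and $Q=[v]$ in which $p_1=(\infty,\infty)$
and $p_2$ is the direction of the diagonal $u=v$.

Put $R=[u-v]$. Since $p_1\in\Delta$, the polynomial $q$ of \eqref{e:quadric} has no term in
$uv$, so $\{P,Q,R\}$ is a triangle of $\X$. Moreover $R_S$ is the pencil of curves of
bidegree $(1,1)$ through $p_1$ and $p_2$. Hence $Y$ resolves $R$, and
$R_Y\equiv Q_Y+\rho_1$. We obtain $h(R)<h(P)$ from \eqref{e:lower}, and
\[
R\cdot Q'=(P_S+Q_S)\cdot(Q_S+dP_S)-2=d-1.\qedhere
\]
\end{proof}

\subsection{Simple connectedness}

\begin{proof}[Proof of Theorem~\ref{t:complex}]
Connectedness is Proposition~\ref{p:descent}. Consider a closed edge path
$\Lambda=P_0,P_1,\dots,P_r=\Lambda$. Let $n$ be the maximum of the $h(P_i)$, and let $t$ be
the number of indices at which it is attained. We contract the path by induction on
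$(n,t)$, ordered lexicographically. If $n=0$ the path is constant. Otherwise, let $i$ be
the last index with $h(P_i)=n$. Then $0<i<r$, and $(P_{i-1},P_i,P_{i+1})$ is a peak. Replace
it by the path $Q_0,\dots,Q_d$ of Proposition~\ref{p:peak}. The triangles
$\{P_i,Q_{j-1},Q_j\}$ show that the homotopy class is unchanged, and $(n,t)$ has decreased.
\end{proof}

\section{Relations}\label{s:relations}

Let $\tG=(A*_{A\cap B}B)/N$. By Example~\ref{x:quadrics} there is a natural homomorphism
$\pi\colon\tG\to G$, and it is surjective by Corollary~\ref{c:generation}. We let $\tG$ act
on $\X$ through $\pi$.

We regard $A$, $B$ and $B'=\tau B\tau$ as subgroups of $\tG$. Since $\pi$ is injective on
each of them, an identity between elements of one of these subgroups holds in $\tG$ as soon
as it holds in $G$. The group
\[
T=\{(ax+b,cy+d)\mid a,c\in\kk^*,\ b,d\in\kk\}\subset A\cap B
\]
is normalised by $\tau$ inside $A$, so it is contained in all three subgroups. We view
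$\chi$ as an element of $B$, and $\nu$ and $\zeta_a=(x,y+a/x)$, for $a\in\kk$, as elements
of $B'$. Then $\tau$, $\chi$ and $\nu$ are involutions of $\tG$, and the defining relation
says that $\nu\chi\nu=\chi$.

\subsection{Stabilisers of edges}

The next lemma is the only place where this relation is used.

\begin{lemma}\label{l:stabiliser}
Let $s\in\{\tau,\nu\}$, and let $g\in B$ fix the pencil $s\Lambda$. Then $sgs\in B$ in
$\tG$.
\end{lemma}

\begin{proof}
The map $g$ preserves both rulings of $S_s$, so it acts on $S_s$ as an element of
$\PGL_2(\kk)\times\PGL_2(\kk)$. Being volume preserving, it also preserves $\Delta$.

If $s=\tau$, this means that $g\in T$, and then $\tau g\tau\in T$.

If $s=\nu$, it means that $g$ lies in the diagonal subgroup $\PGL_2(\kk)$. By \eqref{e:uv},
this subgroup of $B$ is generated by $\chi$ and the elements $t_{a,b}\in T$. Now
$\nu\chi\nu=\chi$ is the defining relation, and $\nu t_{a,b}\nu=t_{a,-b}$ is an identity in
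$B'$.
\end{proof}

\subsection{The covering}

\begin{proof}[Proof of Theorem~\ref{t:main}]
It remains to prove that $\pi$ is injective. Let $\Gamma$ be the graph with vertex set
$\tG/B$, in which $gB$ and $g'B$ are joined when $g^{-1}g'\in B\tau B\cup B\nu B$. The group
$A$ is $2$-transitive on $L$, and $A\cap B$ is the stabiliser of a point, so
\begin{equation}\label{e:bruhat}
A=(A\cap B)\cup(A\cap B)\,\tau\,(A\cap B).
\end{equation}
Hence $B$ and $\tau$ generate $\tG$, and $\Gamma$ is connected. The rule
$\varphi(gB)=g\Lambda$ defines an equivariant map from $\Gamma$ onto the $1$-skeleton of
$\X$. Since $B$ is the full stabiliser of $\Lambda$ in $G$, the group $\ker\pi$ is
transitive on the fibre of $\varphi$ over each vertex.

\emph{The map $\varphi$ is a covering of graphs.} By equivariance, it suffices to show that
it maps the neighbours of $B$ bijectively to the neighbours of $\Lambda$. The former are the
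cosets $bsB$ with $b\in B$ and $s\in\{\tau,\nu\}$, so surjectivity follows from
Lemma~\ref{l:orbits}(1). Suppose that $bs\Lambda=b's'\Lambda$. The same lemma gives $s=s'$,
so $b^{-1}b'$ fixes $s\Lambda$. By Lemma~\ref{l:stabiliser} we have $sb^{-1}b's\in B$, that
is, $bsB=b'sB$.

\emph{Each of $\Sigma_1$ and $\Sigma_2$ is the image of a complete subgraph of $\Gamma$.}
For $\Sigma_1$, take the cosets $gB$ with $g\in A$. Any two of them are equal or joined, by
\eqref{e:bruhat}. For $\Sigma_2$, take $\tau B$ and the cosets $\zeta_aB$ with $a\in\kk$,
whose images are $[x]=[1/x]$ and $[y-a/x]$. The element $\zeta_a\in\tau B\tau$ fixes the
vertex $\tau B$, which is joined to $B$; so $\tau B$ is joined to $\zeta_aB$. For $c\ne0$,
the identity
\[
\zeta_c=(x,cy)\circ\nu\circ(x,-y/c)
\]
holds in $B'$ and shows that $\zeta_c\in B\nu B$. As $\zeta_a^{-1}\zeta_b=\zeta_{b-a}$, the
vertices $\zeta_aB$ and $\zeta_bB$ are joined whenever $a\ne b$.

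By Lemma~\ref{l:orbits}(2) and the surjectivity of $\pi$, the boundary of every triangle of
$\X$ thus has a closed lift to $\Gamma$. Translating by $\ker\pi$, we see that all its lifts
are closed. So $\varphi$ extends to a connected covering of $\X$, which is an isomorphism by
Theorem~\ref{t:complex}. If now $g\in\ker\pi$, then $\varphi(gB)=\varphi(B)$, so $g\in B$,
and therefore $g=1$.
\end{proof}

\section{Formulation with Jonqui\`eres maps}\label{s:alternative}

Let $\Jonq(3L)$ be the set of Jonqui\`eres maps in $G$, that is, of elements of $G$ that
send some pencil of lines to a pencil of lines. We recover \cite[Theorem~B]{ABL}:

\begin{corollary}
The group $G$ is presented by the generating set $\Jonq(3L)$, the relations of length at
most $3$ that hold among these generators, and the relation $(\chi\nu)^2=1$.
\end{corollary}

\begin{proof}
We first check that $\Jonq(3L)=ABA$. Clearly $ABA\subset\Jonq(3L)$, and the elements of $G$
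of degree $1$ lie in $A$. Let $f\in G$ have degree at least $2$ and send the lines through
$p$ to the lines through $p'$. Then $p$ is a base point of $f$, so on a resolution $Y$ some
exceptional curve over $p$ is mapped by $f$ onto a plane curve. Its coefficient in $D_Y$ is
then $0$ or $3$, and \eqref{e:ram} forces $p\in L$. In the same way $p'\in L$. As $A$ is
transitive on $L$, we get $f\in ABA$.

Let $H$ be the group defined by the presentation in the statement. The relations of length
at most $3$ give a homomorphism $A*_{A\cap B}B\to H$ that sends each product $aba'$, with
$a,a'\in A$ and $b\in B$, to the corresponding generator. It is therefore surjective, and it
kills $N$. The composition $\tG\to H\to G$ is an isomorphism by Theorem~\ref{t:main}, hence
so is $H\to G$.
\end{proof}

\begin{thebibliography}{ABL26}

\bibitem[ABL26]{ABL}
M.~Abboud, J.~Blanc and S.~Lamy.
\emph{Plane Cremona maps preserving a Euclidean volume form}.
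arXiv:2610.17432, 2026.

\bibitem[Ari10]{Ar}
D.~Arinkin.
\emph{Rigid irregular connections on $\P^1$}.
Compos. Math. 146 (2010), 1323--1338.

\bibitem[Bla12]{Bl12}
J.~Blanc.
\emph{Simple relations in the Cremona group}.
Proc. Amer. Math. Soc. 140 (2012), 1495--1500.

\bibitem[Bla13]{Bl13}
J.~Blanc.
\emph{Symplectic birational transformations of the plane}.
Osaka J. Math. 50 (2013), 573--590.

\bibitem[Bro84]{Br}
K.~S. Brown.
\emph{Presentations for groups acting on simply-connected complexes}.
J. Pure Appl. Algebra 32 (1984), 1--10.

\bibitem[CK16]{CK}
A.~Corti and A.-S. Kaloghiros.
\emph{The Sarkisov program for Mori fibred Calabi--Yau pairs}.
Algebr. Geom. 3 (2016), 370--384.

\bibitem[DL16]{DL}
J.~Diller and J.-L. Lin.
\emph{Rational surface maps with invariant meromorphic two-forms}.
Math. Ann. 364 (2016), 313--352.

\bibitem[Isk85]{Is}
V.~A. Iskovskikh.
\emph{Proof of a theorem on relations in the two-dimensional Cremona group}.
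Russian Math. Surveys 40 (1985), no.~5, 231--232.

\bibitem[Kat96]{Ka}
N.~M. Katz.
\emph{Rigid local systems}.
Ann. of Math. Stud. 139, Princeton University Press, 1996.

\bibitem[Pan07]{Pan}
I.~Pan.
\emph{Sur le sous-groupe de d\'ecomposition d'une courbe irrationnelle dans le groupe de
Cremona du plan}.
Michigan Math. J. 55 (2007), 285--298.

\bibitem[Rai25]{Ra}
E.~M. Rains.
\emph{The (noncommutative) geometry of difference equations}.
arXiv:2504.16187, 2025.

\bibitem[Wri92]{Wr}
D.~Wright.
\emph{Two-dimensional Cremona groups acting on simplicial complexes}.
Trans. Amer. Math. Soc. 331 (1992), 281--300.

\end{thebibliography}

\end{document}
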